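\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lbb}{\overline{L}}
\newcommand{\mbb}{\overline{M}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\divv}{\mathrm{div}}

\begin{document}
\title{On Equality in Zhang's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The equidistribution theorem of Szpiro, Ullmo and Zhang \cite{SUZ}, in the general form due to Yuan \cite{Yu1}, describes the Galois orbits of small points on a projective variety. It has content only when the essential minimum of the height equals the height of the variety, that is, when Zhang's inequality is an equality. Metrics with this property are called quasi-canonical in \cite{BPRS}. The standard examples come from group laws and dynamical systems, and it has been unclear which local metrics and which limit measures can occur in general. We show that the condition puts no restriction on the local metrics, provided that one place is left free. More precisely, we do the following:

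\begin{itemize}
\item Make any semipositive adelic metric on an ample line bundle quasi-canonical by changing it at one prescribed place, with an optimal bound on the change;
\item Show that the subvarieties of height zero can be made to form any given finite collection containing the variety itself, and that the points of height zero can instead be made Zariski dense;
\item Determine the measures that occur as limits in the equidistribution theorem. They include every smooth positive probability volume form on every smooth projective variety over a number field.
\end{itemize}

\subsection*{Zhang's inequality}

Let $K$ be a number field. Let $X$ be a smooth, geometrically connected projective variety of dimension $n\geq1$ over $K$, and let $L$ be an ample line bundle on $X$. Let $\lbb=(L,(\|\cdot\|_v)_v)$ be a semipositive adelic metric in the sense of Zhang \cite{Zh2}. By a subvariety we mean an integral closed subscheme of $X$. A subvariety $Y$ of dimension $d$ has the height
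$$h_{\lbb}(Y)=\frac{\lbb^{d+1}\cdot Y}{(d+1)\deg_LY},$$
where intersection numbers are divided by $[K:\QQ]$. For a closed point this is the usual height. Put
$$a(\lbb)=\inf_{x\in X}h_{\lbb}(x),\qquad
e_{\lbb}(Y)=\sup_{W\subsetneq Y}\ \inf_{x\in Y\setminus W}h_{\lbb}(x),$$
where $x$ runs over closed points and $W$ over proper closed subsets of $Y$. We call $\lbb$ nef if $a(\lbb)\geq0$ and ample if $a(\lbb)>0$. Both terms include semipositivity.

Zhang proved that $e_{\lbb}(X)\geq h_{\lbb}(X)$, and $\lbb$ is quasi-canonical if equality holds. We say that $\lbb$ is \emph{nef of height zero} if it is nef and $h_{\lbb}(X)=0$. In this case $a(\lbb)=e_{\lbb}(X)=0$ by Theorem \ref{minima} below, so $\lbb$ is quasi-canonical.

The canonical metrics of polarized dynamical systems are nef of height zero \cite{Zh2}. Further examples are Kawaguchi's metrics attached to sequences of morphisms \cite{Ka}, and pull-backs of all these by finite morphisms. Within such classes there are strong rigidity theorems. A toric quasi-canonical metric is essentially a translate of the canonical one \cite{BPRS}. An endomorphism of $\PP^n$ whose equilibrium measure is absolutely continuous is a Latt\`es map \cite{BD}.

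\subsection*{Changing the metric at one place}

Fix a place $w$ of $K$, finite or infinite. For a continuous real function $f$ on the analytic space $X_w$, let $\lbb(f)$ be obtained from $\lbb$ by multiplying the metric at $w$ by $e^{-f/n_w}$, where $n_w=[K_w:\QQ_w]/[K:\QQ]$. The other metrics are unchanged. For a constant $c$, passing from $\lbb$ to $\lbb(c)$ adds $c$ to all heights. In particular, every semipositive $\lbb$ becomes ample after adding a constant.

\begin{thma}
Let $\lbb$ be ample, let $W\subsetneq X$ be closed, and let $\epsilon>0$. There is a continuous function $f$ on $X_w$ such that $\lbb(-f)$ is nef of height zero and
$$0\leq f\leq (n+1)h_{\lbb}(X)\ \text{ on }X_w,\qquad f\leq\epsilon\ \text{ on }W_w.$$
\end{thma}

Thus any semipositive adelic metric agrees outside $w$ with a quasi-canonical one. The factor $n+1$ cannot be lowered; see Corollary \ref{stability}.

The proof is an iteration. Each step removes a fixed proportion of $h_{\lbb}(X)$ and keeps the heights of all points positive. It uses $n$ small sections whose common zeros avoid the points of low height. Making a nef metric out of finitely many small sections is a standard device, used for instance in the proof of the arithmetic Fujita approximation in \cite{Yu2}. Here we take one section fewer than is needed to generate $L$. This forces the Monge--Amp\`ere measure of the new metric onto the set where the change is largest. The loss of height then controls the supremum of the change, and the iteration converges uniformly.

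\subsection*{Subvarieties of height zero}

For N\'eron--Tate heights, the subvarieties of height zero are the torsion subvarieties \cite{Zh3}. No description of this kind follows from equality in Zhang's inequality, even if the metrics at all places but one are given.

\begin{thmb}
Let $\lbb$ be semipositive.
\begin{itemize}
\item[(1)] Let $\mathcal Y$ be a finite set of subvarieties of $X$ with $X\in\mathcal Y$. There is a nef $\lbb'$, equal to $\lbb$ outside $w$, whose subvarieties of height zero are exactly the members of $\mathcal Y$.
\item[(2)] There is an $\lbb'$, nef of height zero and equal to $\lbb$ outside $w$, whose points of height zero are Zariski dense.
\end{itemize}
\end{thmb}

For $\mathcal Y=\{X\}$, the infimum of the height is not attained. The attainment of this infimum is the subject of the paper of Kawaguchi and Pazuki \cite{KP}.

\subsection*{Limit measures}

For a closed point $x$ and a place $v$, let $\mu_{x,v}$ be the probability measure on $X_v$ defined by the Galois orbit of $x$.

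\begin{thmc}
Let $v$ be a place of $K$ and $\mu$ a probability measure on $X_v$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mu=c_1(L,\|\cdot\|)^n/\deg_LX$ for a continuous semipositive metric $\|\cdot\|$ on $L$ at $v$.
\item[(b)] There are a quasi-canonical $\lbb$ and a generic sequence $(x_k)$ with $h_{\lbb}(x_k)\to h_{\lbb}(X)$ and $\mu_{x_k,v}\to\mu$.
\item[(c)] There is an $\lbb$, nef of height zero, such that $\mu_{x_k,v}\to\mu$ for every sequence of distinct closed points with $h_{\lbb}(x_k)\to0$.
\end{itemize}
If $v$ is infinite, these conditions hold for every smooth positive volume form of mass one, assumed invariant under complex conjugation when $v$ is real.
\end{thmc}

Here a sequence is generic if each proper closed subset contains only finitely many of its terms. For example, the Fubini--Study measure on $\PP^n$ and the normalized hyperbolic area on a curve of genus at least two are limit measures of small points.

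Smith \cite{Sm} and Szachniewicz \cite{Sz} construct sequences of algebraic points with prescribed limiting behaviour. Theorem C instead constructs a height which forces that behaviour on all of its small sequences. In another direction, \cite{BPRS} and \cite{BS} prove equidistribution for some metrics that are not quasi-canonical.

The method has one limitation. The metric it produces at $w$ is continuous, and we prove no further regularity. So we do not decide which varieties carry a quasi-canonical metric that comes from a single integral model and is smooth and strictly positive at every infinite place. We do not know this even for $\PP^1$.

\subsection*{Notations}

Tensor powers of line bundles are written additively. The absolute value at $v$ extends the standard one on $\QQ_v$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$. For finite $v$, the space $X_v$ is the Berkovich space of $X_{K_v}$. For infinite $v$, it is $X(\CC)$ for an embedding inducing $v$; if $v$ is real, functions and metrics are invariant under complex conjugation. The same notation applies to closed subsets of $X$.

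We write $\|s\|_v$ for the pointwise norm of a section and $\|s\|_{v,\sup}$ for its maximum. A section is \emph{small} if $\|s\|_{v,\sup}\leq1$ for all $v$. A closed point at which some small section does not vanish has non-negative height.

\section{Lowering a metric}

This section contains the construction. Section \ref{section basics} collects the results that we quote. In Section \ref{section iteration} we state the inductive step, Theorem \ref{step}, and derive Theorem A from it. The last two subsections prove Theorem \ref{step}.

\subsection{Basics on semipositive metrics}\label{section basics}

\begin{thm}[\cite{Zh2}, Theorem 1.10]\label{minima}
If $\lbb$ is semipositive and $Y$ is a subvariety of dimension $d$, then
$$e_{\lbb}(Y)\geq h_{\lbb}(Y)\geq\frac{e_{\lbb}(Y)+d\,a(\lbb)}{d+1}.$$
\end{thm}

In particular $h_{\lbb}(Y)\geq a(\lbb)$, and $e_{\lbb}(Y)\leq(d+1)h_{\lbb}(Y)$ when $\lbb$ is nef. If $\lbb$ is ample, all subvarieties have positive height. Zhang's arithmetic Nakai--Moishezon theorem then gives the following. The adelic form follows from the form on models by uniform approximation; see also \cite{CM2}.

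\begin{thm}[\cite{Zh1}, Corollary 4.8; \cite{Zh2}]\label{nakai}
If $\lbb$ is ample, there is an integer $m_1>0$ such that $H^0(X,mL)$ has a $K$-basis of small sections for every sufficiently large multiple $m$ of $m_1$.
\end{thm}

Sections $z_0,\dots,z_N\in H^0(X_{K_w},kL)$ with no common zero determine a unique metric on $L$ at $w$ for which $\max_j\|z_j\|=1$. We call it the Fubini--Study metric of these sections.

\begin{thm}[\cite{Zh1,Mo} for infinite $w$; \cite{CM2,BE} for finite $w$]\label{fubini}
A continuous metric on the ample line bundle $L$ at $w$ is semipositive if and only if it is a uniform limit of Fubini--Study metrics.
\end{thm}

We also use the mixed Monge--Amp\`ere measures of Bedford--Taylor \cite{BT} and Chambert-Loir \cite{CL}. To $d$ semipositive metrics on $L$ at $w$ and a subvariety $Y$ of dimension $d$ they attach a positive measure of mass $\deg_LY$ on $Y_w$. This measure is weakly continuous under uniform convergence of the metrics. If $\lbb$ and $\lbb(-f)$ are semipositive, multilinearity of the intersection product gives
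\begin{equation}\label{variation}
h_{\lbb}(Y)-h_{\lbb(-f)}(Y)
=\frac{1}{(d+1)\deg_LY}\sum_{j=0}^d\int_{Y_w}f\ c_1(\lbb)_w^{j}\,c_1(\lbb(-f))_w^{d-j}.
\end{equation}
See \cite{CT} for this formalism. The left-hand side of (\ref{variation}) therefore lies between $\min f$ and $\max f$.

\subsection{The iteration}\label{section iteration}

The inductive step is stated for an arbitrary subvariety, since Theorem B needs this generality.

\begin{thm}\label{step}
Let $\lbb$ be ample, let $Y$ be a subvariety of dimension $d$, and let $0<c<h_{\lbb}(Y)$. Let $W\subsetneq Y$ be closed, let $C\subset X_w\setminus Y_w$ be compact, and let $\eta>0$. Then there is a continuous function $f$ on $X_w$ such that
\begin{itemize}
\item[(1)] $0\leq f\leq c$ on $X_w$, and $f\leq\eta$ on $W_w\cup C$;
\item[(2)] $\lbb(-f)$ is ample;
\item[(3)] $\displaystyle h_{\lbb(-f)}(Y)\leq h_{\lbb}(Y)-\frac{c}{d+1}$.
\end{itemize}
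\end{thm}

By a \emph{step along $Y$} we mean an application of this theorem with $c=h_{\lbb}(Y)/2$. It multiplies the height of $Y$ by a factor of at most $1-1/(2d+2)$. By (\ref{variation}), it increases the height of no subvariety.

\begin{lem}\label{limit}
Let $\lbb_1$ be ample, and let $\lbb_{k+1}=\lbb_k(-f_k)$ be obtained by a step along $Y_k$ for each $k\geq1$. For each subvariety $Y$ occurring among the $Y_k$, let $b(Y)$ be its height just before the first step along it. Suppose that
$$B=\sum_Y(\dim Y+1)\,b(Y)<\infty.$$
Then $f=\sum_kf_k$ converges uniformly, $0\leq f\leq B$, and $\lbb_1(-f)$ is nef. Every subvariety occurring infinitely often among the $Y_k$ has height zero for $\lbb_1(-f)$.
\end{lem}

\begin{proof}
Put $c_k=h_{\lbb_k}(Y_k)/2$, so that $0\leq f_k\leq c_k$. For fixed $Y$, the sequence $h_{\lbb_k}(Y)$ is positive and non-increasing. By Theorem \ref{step}(3),
$$\sum_{k:\,Y_k=Y}c_k\leq(\dim Y+1)\sum_{k:\,Y_k=Y}\left(h_{\lbb_k}(Y)-h_{\lbb_{k+1}}(Y)\right)\leq(\dim Y+1)\,b(Y).$$
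Hence $\sum_kc_k\leq B$, which gives the uniform convergence and the bound on $f$. A uniform limit of semipositive metrics is semipositive, and all heights converge by (\ref{variation}). So $\lbb_1(-f)$ is nef. The last assertion holds because $c_k\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Start from $\lbb_1=\lbb$ and take every step along $X$. In the $k$-th step use the given $W$, together with $C=\emptyset$ and $\eta=2^{-k}\epsilon$. Lemma \ref{limit} applies with $B=(n+1)h_{\lbb}(X)$, and $f\leq\epsilon$ on $W_w$.
\end{proof}

\subsection{Some small sections}

We need $d$ small sections which nearly recover the metric at $w$ on a given closed set of dimension less than $d$. We first find such sections over $K_w$.

\begin{lem}\label{local}
Let $\|\cdot\|$ be a semipositive metric on $L$ at $w$. Let $1\leq d\leq n+1$, let $W\subset X$ be closed with $\dim W<d$, and let $\eta>0$. For every sufficiently large multiple $m$ of a suitable positive integer, there are $t_1,\dots,t_d\in H^0(X_{K_w},mL)$ with
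$$\max_i\|t_i\|\leq e^{-\eta m}\ \text{ on }X_w,\qquad
\max_i\|t_i\|\geq e^{-3\eta m}\ \text{ on }W_w.$$
\end{lem}

\begin{proof}
After enlarging $W$, we may assume that it is non-empty of pure dimension $d-1$. Theorem \ref{fubini}, applied to $e^{2\eta}\|\cdot\|$, gives $z_0,\dots,z_N\in H^0(X_{K_w},kL)$ with
\begin{equation}\label{window}
-\frac52\eta\leq\frac1k\log\max_j\|z_j\|\leq-\frac32\eta\qquad\text{on }X_w.
\end{equation}
These sections define a morphism $X_{K_w}\to\PP^N$. It is finite because $L$ is ample.

Suppose that $w$ is finite. Consider the closure of the image of $W_{K_w}$ in projective space over the valuation ring of $K_w$. Its special fibre has dimension $d-1$. By homogeneous prime avoidance, there are $d$ forms of a common degree $r>0$ over the residue field with no common zero on this special fibre. Lift them to integral forms $F_1,\dots,F_d$. Then
$$\max_i\|F_i(z_0,\dots,z_N)\|\leq\max_j\|z_j\|^r\qquad\text{on }X_w,$$
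with equality on $W_w$. By (\ref{window}), the sections $t_i=F_i(z_0,\dots,z_N)^l$ satisfy the lemma with $m=krl$, for every $l\geq1$.

Suppose now that $w$ is infinite. For $l\geq1$, let $W^{(l)}\subset\PP^N(\CC)$ be the image of $W_w$ under $(z_0^l:\dots:z_N^l)$. It has pure dimension $d-1$ and degree $O(l^{d-1})$. Its Chow form $R$ is a non-zero polynomial in the $q=d(N+1)$ entries of a matrix $(a_{ij})$, of total degree $D=O(l^{d-1})$. It vanishes exactly when the $d$ linear forms given by the rows have a common zero on $W^{(l)}$.

Choose a real matrix $a$ at which $|R|$ attains its maximum on the cube $[-1,1]^q$. By Markov's inequality, $|\partial^\alpha R(a)|\leq D^{2|\alpha|}|R(a)|$ for every multi-index $\alpha$. Put $\rho=1/(2qD^2)$. If $b$ is a complex matrix with $|b_{ij}-a_{ij}|\leq\rho$ for all $i,j$, Taylor's formula gives
$$|R(b)-R(a)|\leq(e^{qD^2\rho}-1)|R(a)|<|R(a)|.$$
Hence $R(b)\neq0$.

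Set $t_i=\sum_ja_{ij}z_j^l$, a section of $klL$ defined over $K_w$. We claim that
$$\max_i\|t_i\|\geq\rho\max_j\|z_j\|^l\qquad\text{on }W_w.$$
Suppose that this fails at a point $y$, and choose $j$ with $\|z_j(y)\|$ maximal. Subtract $t_i(y)/z_j(y)^l$ from $a_{ij}$ for each $i$. The resulting matrix $b$ is within $\rho$ of $a$, and its rows vanish at the image of $y$. So $R(b)=0$, a contradiction.

We also have $\|t_i\|\leq(N+1)\max_j\|z_j\|^l$ on $X_w$. Since $1/\rho$ grows at most polynomially in $l$, the lemma follows from (\ref{window}) with $m=kl$ and $l$ large.
\end{proof}

\begin{pro}\label{global}
Let $\mbb$ be an ample adelic metric on $L$. Let $1\leq d\leq n+1$, let $W\subset X$ be closed with $\dim W<d$, and let $\eta>0$. There is an $\eta'>0$ such that, for arbitrarily large $m$, we can find small sections $s_1,\dots,s_d\in H^0(X,mL)$ with
$$\|s_i\|_{w,\sup}\leq e^{-\eta'm},\qquad \max_i\|s_i\|_w\geq e^{-\eta m}\ \text{ on }W_w.$$
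In particular, these sections have no common zero on $W$.
\end{pro}

\begin{proof}
Let $S$ consist of $w$ and the infinite places. For small $\delta>0$, multiplying the metrics of $\mbb$ at the places of $S$ by $e^{2\delta}$ leaves it ample. By Theorem \ref{nakai}, for large and sufficiently divisible $m$ there is a basis $(u_j)$ of $H^0(X,mL)$ with
$$\|u_j\|_{v,\sup}\leq e^{-2\delta m}\quad(v\in S),\qquad\|u_j\|_{v,\sup}\leq1\quad(v\notin S).$$
This basis has $O(m^n)$ elements.

There is a constant $C_K$ such that every ad\`ele of $K$ is congruent modulo $K$ to one of absolute value at most $1$ at the finite places and at most $C_K$ at the infinite places. Let $t=\sum_ja_ju_j$ with $a_j\in K_w$. Regard each $a_j$ as an ad\`ele supported at $w$, and approximate it in this way by $\alpha_j\in K$. If $m$ is large, then $s=\sum_j\alpha_ju_j$ satisfies
\begin{equation}\label{approximation}
\|s-t\|_{w,\sup}\leq e^{-\delta m},\qquad\|s\|_{v,\sup}\leq1\quad(v\neq w).
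\end{equation}
The required size of $m$ does not depend on $t$.

Choose $\eta_1>0$ with $4\eta_1<\min(\eta,\delta)$. Take $t_1,\dots,t_d$ from Lemma \ref{local} with the parameter $\eta_1$, and approximate them by $s_1,\dots,s_d$ as in (\ref{approximation}). For large $m$ we get $\|s_i\|_{w,\sup}\leq e^{-\eta_1m/2}$, and
$$\max_i\|s_i\|_w\geq e^{-3\eta_1m}-e^{-\delta m}\geq e^{-\eta m}\qquad\text{on }W_w.$$
So we can take $\eta'=\eta_1/2$.
\end{proof}

\subsection{The loss of height}

The next lemma is where the number of sections matters.

\begin{lem}\label{support}
Let $\mbb$ be a semipositive adelic metric on $L$, let $Y$ be a subvariety of dimension $d$, and let $c>0$. Let $s_i\in H^0(X,m_iL)$, $1\leq i\leq r$, be sections with $m_i>0$ and $s_i|_Y=0$ for $i>d$. Put
\begin{equation}\label{definition f}
f=\min\left\{c,\ -\frac{n_w}{m_1}\log\|s_1\|_w,\ \dots,\ -\frac{n_w}{m_r}\log\|s_r\|_w\right\}.
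\end{equation}
Then $f$ is continuous, $\mbb(-f)$ is semipositive, and
$$\int_{Y_w}f\ c_1(\mbb(-f))_w^d=c\,\deg_LY.$$
\end{lem}

\begin{proof}
Continuity is clear. Replacing the sections by powers, we may assume that all $m_i$ are equal to $m$. Put $\|\cdot\|_1=e^{c/n_w}\|\cdot\|_w$. The metric of $\mbb(-f)$ at $w$ is
$$\|\cdot\|'=\frac{\|\cdot\|_1}{\max\{1,\|s_1\|_1,\dots,\|s_r\|_1\}^{1/m}},$$
and $c-f=n_w\log(\|\cdot\|_1/\|\cdot\|')$. We must show that $\|\cdot\|'$ is semipositive and that
\begin{equation}\label{orthogonal}
\int_{Y_w}\log\frac{\|\cdot\|_1}{\|\cdot\|'}\ c_1(L,\|\cdot\|')^d=0.
\end{equation}
Both statements pass to uniform limits in $\|\cdot\|_1$. By Theorem \ref{fubini}, we may therefore assume that $\|\cdot\|_1$ is the Fubini--Study metric of sections $z_0,\dots,z_N$. After taking powers again, these are sections of $mL$. Then $\|\cdot\|'$ is the Fubini--Study metric of $z_0,\dots,z_N,s_1,\dots,s_r$, so it is semipositive.

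The integrand in (\ref{orthogonal}) vanishes outside the open set
$$U=\Big\{y\in Y_w:\ \max_{i\leq d}\|s_i(y)\|_1>\max_j\|z_j(y)\|_1\Big\}.$$
It is enough to show that the measure gives no mass to $U$. If $d=0$, then $U$ is empty. Let $d\geq1$.

Suppose that $w$ is infinite. On $U$, the metrized bundle $m(L,\|\cdot\|')$ is the pull-back of $\mathcal O(1)$, with a continuous semipositive metric, under
$$(s_1:\dots:s_d):U\to\PP^{d-1}(\CC).$$
That metric is a uniform limit of smooth semipositive ones, and the $d$-th power of a $(1,1)$-form on $\PP^{d-1}(\CC)$ is zero. Hence the measure vanishes on $U$.

Suppose that $w$ is finite. Choose a normal projective model of the normalization of $Y_{K_w}$ on which $(z_0:\dots:z_N:s_1:\dots:s_d)$ extends to a morphism $\pi$ to $\PP^{N+d}$. The measure is supported on the points $\xi_V$ attached to the components $V$ of the special fibre, with weights that are positive multiples of $(\pi^*\mathcal O(1))^d\cdot V$. If $\xi_V\in U$, the first $N+1$ coordinates vanish on $\pi(V)$. Then $\pi(V)$ lies in a linear space of dimension $d-1$, and the weight is zero.
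\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{step}}]
Choose $\delta>0$ with $\delta<a(\lbb)$ and $c+\delta<h_{\lbb}(Y)$. Then $\mbb=\lbb(-\delta)$ is ample. Norms and smallness refer to $\mbb$ unless stated otherwise. By Theorem \ref{minima},
$$e_{\mbb}(Y)\geq h_{\mbb}(Y)>c.$$
After enlarging $W$ to another proper closed subset of $Y$, we may therefore assume that
\begin{equation}\label{high points}
h_{\mbb}(x)\geq c\qquad\text{for all closed points }x\in Y\setminus W.
\end{equation}

We choose two groups of small sections. If $d\geq1$, Proposition \ref{global} gives small sections $s_1,\dots,s_d$ of some $mL$ with
$$\frac1m\log\max_{i\leq d}\|s_i\|_w\geq-\eta\qquad\text{on }W_w.$$
If $d=0$, then $W$ is empty and this group is omitted.

The second group is omitted if $Y=X$, in which case $C$ is empty. Otherwise, choose sections $\tau_1,\dots,\tau_b$ of some $m_0L$ whose common zero set is $Y$. By strong approximation we can multiply them by a non-zero scalar so that $\|\tau_i\|_{v,\sup}\leq1$ for all $v\neq w$. The function $\max_i\|\tau_i\|_w$ is bounded on $X_w$ and has a positive lower bound on $C$. Apply Proposition \ref{global} to the closed set $X$, with $n+1$ sections and the parameter $\eta/2$. We obtain sections $u_0,\dots,u_n$ of $m'L$, with $m'$ as large as we wish. For large $m'$, the products $\tau_iu_j$ are small and satisfy
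$$\frac1{m_0+m'}\log\max_{i,j}\|\tau_iu_j\|_w\geq-\eta\qquad\text{on }C.$$
Their common zero set is $Y$. Call these products $s_{d+1},\dots,s_r$.

Define $f$ by (\ref{definition f}). Since the $s_i$ are small, $0\leq f\leq c$. Since $n_w\leq1$, the two lower bounds above give $f\leq\eta$ on $W_w\cup C$. This proves (1).

By Lemma \ref{support}, $\mbb(-f)$ is semipositive. The definition of $f$ gives $e^{m_if/n_w}\|s_i\|_w\leq1$, so every $s_i$ is still small for $\mbb(-f)$. Let $x$ be a closed point. If some $s_i$ does not vanish at $x$, then $h_{\mbb(-f)}(x)\geq0$. If all of them vanish at $x$, then $x\in Y\setminus W$, and (\ref{high points}) gives
$$h_{\mbb(-f)}(x)\geq h_{\mbb}(x)-c\geq0.$$
So $\mbb(-f)$ is nef and $a(\lbb(-f))\geq\delta$. This proves (2).

Finally, all the integrals in (\ref{variation}) are non-negative. The bundles $\lbb(-f)$ and $\mbb(-f)$ differ by a constant, so they have the same measures. By Lemma \ref{support}, the integral with $j=0$ equals $c\deg_LY$. This proves (3).
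\end{proof}

\section{Consequences}

\subsection{Subvarieties of height zero}

Lemma \ref{limit} lets us force a height to be zero. To keep the other heights positive, we follow them by means of sections. For a subvariety $V$, put
$$\lambda_{\lbb}(V)=\sup\left\{-\frac1m\sum_vn_v\log\|\sigma\|_{v,\sup}:\ m\geq1,\ 0\neq\sigma\in H^0(V,mL)\right\},$$
where the maxima are taken over $V_v$. Computing the heights of points outside $\divv(\sigma)$ with the section $\sigma$ gives
$$\lambda_{\lbb}(V)\leq e_{\lbb}(V).$$
It is also clear that $|\lambda_{\lbb}(V)-\lambda_{\lbb(-f)}(V)|\leq\max_{V_w}|f|$. If $\lbb$ is ample, then $\lambda_{\lbb}(V)>0$. Indeed, apply Theorem \ref{nakai} to $\lbb(-\delta)$ with $0<\delta<a(\lbb)$, and restrict to $V$ a basis element that does not vanish on it.

\begin{lem}\label{protect}
Let $\lbb$ be ample, let $Y$ be a subvariety, and let $V_1,\dots,V_k$ be subvarieties different from $Y$. For every $\epsilon>0$, there is a step along $Y$ whose function $f$ satisfies
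$$\lambda_{\lbb(-f)}(V_j)\geq\lambda_{\lbb}(V_j)-\epsilon,\qquad j=1,\dots,k.$$
\end{lem}

\begin{proof}
We specify the data in Theorem \ref{step}. Take $c=h_{\lbb}(Y)/2$ and $\eta=\epsilon/2$. Let $W$ be the union of those $V_j$ that are contained in $Y$. It is a proper closed subset of $Y$. For these $V_j$, the assertion will follow from $f\leq\eta$ on $W_w$.

Suppose that $V_j\not\subset Y$. Choose a section $\tau$ of a positive multiple of $L$ that vanishes on $Y$ but not on $V_j$. Choose a section on $V_j$ that comes within $\epsilon/4$ of the supremum defining $\lambda_{\lbb}(V_j)$, and multiply a high power of it by $\tau$. We obtain a non-zero section $\sigma_j\in H^0(V_j,m_jL)$ that vanishes on $V_j\cap Y$ and satisfies
$$-\frac1{m_j}\sum_vn_v\log\|\sigma_j\|_{v,\sup}\geq\lambda_{\lbb}(V_j)-\frac\epsilon2.$$
The set
$$C_j=\left\{y\in(V_j)_w:\ \|\sigma_j(y)\|_w\geq e^{-m_jc/n_w}\|\sigma_j\|_{w,\sup}\right\}$$
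is compact and disjoint from $Y_w$. Let $C$ be the union of the $C_j$, and let $f$ be given by Theorem \ref{step}. Using $f\leq\eta$ on $C_j$ and $f\leq c$ elsewhere, we get
$$e^{m_jf/n_w}\|\sigma_j\|_w\leq e^{m_j\eta/n_w}\|\sigma_j\|_{w,\sup}\qquad\text{on }(V_j)_w.$$
Hence $\lambda_{\lbb(-f)}(V_j)\geq\lambda_{\lbb}(V_j)-\epsilon/2-\eta$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
After adding a constant at $w$, we may assume that $\lbb_1=\lbb$ is ample. Note that $X$ has only countably many subvarieties.

We first prove (1). Let $V_1,V_2,\dots$ be the subvarieties outside $\mathcal Y$. Take steps along the members of $\mathcal Y$ in cyclic order. By Lemma \ref{protect}, the $k$-th step can be chosen so that
$$\lambda_{\lbb_{k+1}}(V_j)\geq(1-2^{-k})\,\lambda_{\lbb_k}(V_j)\qquad\text{for all }j\leq k.$$
Since $\mathcal Y$ is finite, Lemma \ref{limit} applies. The limit $\lbb'$ is nef, and every member of $\mathcal Y$ has height zero. For each $j$, Theorem \ref{minima} and the uniform convergence give
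$$(\dim V_j+1)\,h_{\lbb'}(V_j)\geq e_{\lbb'}(V_j)\geq\lambda_{\lbb'}(V_j)
\geq\lambda_{\lbb_j}(V_j)\prod_{k\geq j}(1-2^{-k})>0.$$

For (2), let $V_1,V_2,\dots$ be all the proper subvarieties. We proceed in rounds. Round $k$ begins with at least one step along $X$, repeated until the height of $X$ is at most $2^{-k}$. The essential minimum is then at most $(n+1)2^{-k}$. So we can choose a closed point $x_k\notin V_1\cup\dots\cup V_k$ whose current height is at most $(n+2)2^{-k}$. The round ends with one step along each of $x_1,\dots,x_k$.

Lemma \ref{limit} applies, because
$$B\leq(n+1)h_{\lbb}(X)+(n+2)\sum_{k\geq1}2^{-k}<\infty.$$
In the limit, $X$ and all the $x_k$ have height zero. The sequence $(x_k)$ is generic, and hence Zariski dense.
\end{proof}

\begin{remark}
The two parts give metrics that are nef of height zero and agree outside $w$, although one has no point of height zero and the other has a dense set of them. So the remaining metrics do not determine the one at $w$.
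\end{remark}

\subsection{Limit measures}

We use the equidistribution theorem in the following form.

\begin{thm}[\cite{Yu1}]\label{equidistribution}
Let $\lbb$ be semipositive, and let $(x_k)$ be a generic sequence of closed points with $h_{\lbb}(x_k)\to h_{\lbb}(X)$. Then, for every place $v$, the measures $\mu_{x_k,v}$ converge weakly to $c_1(\lbb)_v^n/\deg_LX$.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem C}]
Theorem \ref{equidistribution} shows that (b) implies (a). If $\lbb$ is nef of height zero, then $e_{\lbb}(X)=0$, so there is a generic sequence of distinct points with heights tending to zero. Hence (c) implies (b).

Assume (a). Take any semipositive adelic metric on $L$, and replace its component at $v$ by the given metric. Choose a place $w\neq v$ and apply Theorem B(1) with $\mathcal Y=\{X\}$. We get an $\lbb$ that is nef of height zero, has the given metric at $v$, and gives positive height to every proper subvariety.

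Let $(x_k)$ be distinct closed points with $h_{\lbb}(x_k)\to0$. Suppose that infinitely many of them lie in a proper closed subset. The Zariski closure of those points has a component $V\neq X$ of positive dimension, in which they are dense. They remain dense in $V$ after finitely many are removed, so $e_{\lbb}(V)=0$. This contradicts $e_{\lbb}(V)\geq h_{\lbb}(V)>0$. The sequence is therefore generic, and Theorem \ref{equidistribution} gives (c).

Finally, let $v$ be infinite and let $\mu$ be a smooth positive volume form of mass one. By Yau's theorem \cite{Ya}, $L$ has a smooth metric of positive curvature with $c_1(L,\|\cdot\|)^n=(\deg_LX)\mu$, unique up to a constant factor. If $v$ is real and $\mu$ is invariant under complex conjugation, uniqueness shows that the metric is invariant too. So (a) holds.
\end{proof}

Chen and Moriwaki \cite{CM1} showed that limit measures can obstruct the existence of small sections, and used this for dynamical systems. By Theorem A, the obstruction occurs for every pair $(X,L)$.

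\begin{cor}
There is a nef adelic metric on $L$, smooth and strictly positive at every infinite place, for which no positive multiple of $L$ has a non-zero small section.
\end{cor}

\begin{proof}
Apply Theorem A at a finite place to an ample metric that is smooth and strictly positive at the infinite places. Call the result $\lbb$. If $s\in H^0(X,mL)$ is small and non-zero, the induction formula of \cite{CT} gives
$$0=m\lbb^{n+1}=\lbb^n\cdot\divv(s)+\sum_vn_v\int_{X_v}(-\log\|s\|_v)\,c_1(\lbb)_v^n.$$
All the terms are non-negative. At an infinite place the measure has full support and $s$ has a zero, so that term is positive. This is a contradiction.
\end{proof}

\subsection{Stability}

For semipositive $\lbb$, the number $h_{\lbb}(X)-a(\lbb)$ is non-negative. It vanishes exactly when $\lbb$ is nef of height zero up to a constant. Theorem A shows that it bounds the uniform distance to such a metric. Write $\osc(f)=\max f-\min f$.

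\begin{cor}\label{stability}
Let $\lbb$ be semipositive. Let $\rho_w(\lbb)$ be the infimum of $\osc(f)$ over the continuous functions $f$ on $X_w$ for which $\lbb(-f)$ is nef of height zero. Then
$$e_{\lbb}(X)-a(\lbb)\leq\rho_w(\lbb)\leq(n+1)\left(h_{\lbb}(X)-a(\lbb)\right).$$
The factor $n+1$ is optimal, both here and in Theorem A.
\end{cor}

\begin{proof}
For the upper bound, apply Theorem A to $\lbb(\delta-a(\lbb))$ with $\delta>0$, and let $\delta\to0$. For the lower bound, suppose that $\lbb(-f)$ is nef of height zero. Then $e_{\lbb(-f)}(X)=0$ gives $e_{\lbb}(X)\leq\max f$, and $a(\lbb(-f))=0$ gives $a(\lbb)\geq\min f$.

For optimality, take $L=\mathcal O(1)$ on $\PP^n$ and $c>0$. Use the standard metric $|\cdot|/\max_j|x_j|$ outside $w$, and the metric
$$\frac{|\cdot|}{\max\{e^{c/n_w}|x_0|,|x_1|,\dots,|x_n|\}}$$
at $w$. The coordinates are small and $(0:1:0:\dots:0)$ has height zero, so $a(\lbb)=0$. Every point with $x_0\neq0$ has height at least $c$, so $e_{\lbb}(\PP^n)\geq c$.

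To compute $\lbb^{n+1}$, cut successively by $x_n,\dots,x_1$. At each stage and at each place, the section has norm one on the support of the Monge--Amp\`ere measure. Hence $\lbb^{n+1}$ is the height of $(1:0:\dots:0)$, which is $c$. So $h_{\lbb}(\PP^n)=c/(n+1)$, and both bounds are equal to $c$.
\end{proof}

\end{document}
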